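\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage,hyperref}
\usepackage[shortlabels]{enumitem}
\def\operation#1{\textsf{#1}}
\newcommand{\F}{\mathbb{F}_2}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\begin{document}

\title{Closed Spines, Heegaard Presentations, and Thickenability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the complexity of deciding whether a 2-dimensional complex is a spine of a closed orientable 3-manifold, and of deciding whether a group presentation comes from a Heegaard splitting. Neuwirth gave an exponential-time algorithm for the first problem in 1968.

Both problems are NP-complete, although embeddability in \emph{some} orientable 3-manifold can be tested in polynomial time. Both can be solved in $2^{O(k)}n^{O(1)}$ time, where $n$ is the size of the input and $k$ is its first Betti number. On a positive instance, $k$ can be replaced by the number of $S^1\times S^2$ summands of the manifold. Under the Exponential Time Hypothesis, the dependence on either parameter is optimal up to the constant in the exponent.

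The algorithm builds on the degree reduction that Fulek and T\'oth devised for atomic embeddability. We carry out this reduction while keeping track of the boundary components of all thickenings. What remains is a set of independent choices, and the boundary is connected exactly when a matrix that depends additively on these choices has full rank.
\end{abstract}

\section{Introduction}

\paragraph{Spines.}
A \textbf{thickening} of a finite 2-complex $P$ is a compact oriented 3-manifold that is a regular neighborhood of $P$. We call $P$ a \textbf{closed spine} if it has a thickening whose boundary is a 2-sphere. Capping off this sphere gives a closed orientable 3-manifold $M$, and $P$ is a \textbf{spine} of $M$. Every closed connected orientable 3-manifold has a spine, and spines are a standard way to describe 3-manifolds to a computer~\cite{Mat}.

\begin{problem}[\textsc{Closed spine}]
Given a finite 2-complex $P$, decide whether $P$ is a closed spine.
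\end{problem}

Neuwirth~\cite{Neu} solved this problem by a search through the cyclic orders of the faces around the edges, which takes exponential time. Two related problems are easy. For \emph{special} polyhedra the thickening is unique if it exists~\cite{Cas,Mat}. One dimension lower, a graph is a spine of a closed orientable surface if it has an embedding with one face, and this can be tested in polynomial time~\cite{Xuo,FGM}.

\paragraph{Heegaard presentations.}
A presentation $\langle x_1,\ldots,x_g\mid r_1,\ldots,r_g\rangle$ is a \textbf{Heegaard presentation} if the following holds for an orientable handlebody $V$ of genus $g$ and some identification of $\pi_1(V)$ with the free group on $x_1,\ldots,x_g$. The conjugacy classes of $r_1,\ldots,r_g$ are represented by disjoint simple closed curves on $\partial V$ whose complement in $\partial V$ is connected. Such curves form a Heegaard diagram of a closed 3-manifold.

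\begin{problem}[\textsc{Heegaard presentation}]
Given a presentation with equally many generators and relators, decide whether it is a Heegaard presentation.
\end{problem}

The approach to this problem through Whitehead's algorithm~\cite{Whi} goes back to Zieschang~\cite{Zie}. It underlies Berge's program \emph{Heegaard}~\cite{Ber}; see also~\cite{Man}. A recognition algorithm for presentations that come from Heegaard splittings is the subject of the recent preprint~\cite{HS}. As far as we know, neither a polynomial-time algorithm nor a hardness result was available for either problem.

\paragraph{Thickenability.}
Fulek and T\'oth~\cite{FT}, building on work of Carmesin~\cite{Car}, showed that the existence of a thickening can be tested in polynomial time. Bl\"asius, Fink, and Rutter~\cite{BFR} improved the running time to quadratic. These algorithms give no control over the boundary. A complex can have exponentially many thickenings, and their boundaries can have different numbers of components.

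\paragraph{Results.}
We show that \textsc{closed spine} and \textsc{Heegaard presentation} are NP-complete (Theorems~\ref{thm:hard} and~\ref{thm:heegaard}). The first problem remains hard for \emph{simple} polyhedra, which have the same local structure as special ones.

We also solve both problems in $2^{O(k)}n^{O(1)}$ time, where $k$ is the first rational Betti number (Theorems~\ref{thm:alg} and~\ref{thm:heegaard}). If the input describes a closed manifold with $s$ summands $S^1\times S^2$, then the same algorithm finds a suitable thickening in $2^{O(s)}n^{O(1)}$ time. It does not need to know $s$. For $s=0$ any thickening will do (Lemma~\ref{lem:d}), so the work lies in the case $s>0$. The Exponential Time Hypothesis (ETH) rules out replacing $O(k)$ by $o(k)$, or $O(s)$ by $o(s)$.

\paragraph{Techniques.}
The operations \operation{Enclose}, \operation{Stretch}, and \operation{Contract} are those of~\cite{FT,Car}. In particular, the key step of cancelling two cut vertices against each other is theirs. We schedule the operations as in~\cite{BFR}, with a similar potential. The relation between complementary regions and 2-cycles appears in~\cite{EMO,Car2}. We also use a rank-preserving projection of Gabizon and Raz~\cite{GR} and the rank-based dynamic programming of Bodlaender et al.~\cite{BCKN}. The new ingredients are the treatment of disconnected links, which can no longer be split for free, the resulting rank criterion, and the search through free cyclic orders.

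\paragraph{Organization.}
The algorithm is in Section~\ref{sec:alg}, and the hardness proof is in Section~\ref{sec:hard}. Section~\ref{sec:heegaard} transfers both results to presentations.

\section{Thickenings with Connected Boundary}\label{sec:alg}

A \textbf{2-complex} is a finite graph, possibly with loops and parallel edges, to which oriented discs, the \textbf{faces}, are attached along nonempty closed walks. Its \textbf{size} $n$ is the number of vertices and edges plus the total length of the walks. A thickening $N$ of $P$ satisfies $\chi(\partial N)=2\chi(P)$. So $P$ is a closed spine if and only if $\chi(P)=1$ and $P$ has a thickening with connected boundary. In this section we search for such a thickening, for any value of $\chi(P)$.

\paragraph{Links and sides.}
A \textbf{slot} of an edge $e$ is an occurrence of $e$ in the boundary walk of a face. The \textbf{degree} of $e$ is its number of slots. The \textbf{link} $L(v)$ of a vertex $v$ is the graph with a vertex for every end of an edge at $v$, and an edge for every corner of a face at $v$. At each end of $e$, the incident edges of the link correspond to the slots of $e$.

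We use Neuwirth's description of thickenings~\cite{Neu}; see also~\cite{FT,Car}. Embed every link in an oriented sphere so that, for every edge, the cyclic orders of the slots at its two ends are opposite. Then balls for the vertices, 1-handles for the edges, and 2-handles for the faces fit together to form a thickening. Every thickening arises in this way, and we represent thickenings by these embeddings.

Every face $f$ has two \textbf{sides}, $f^+$ and $f^-$, which are discs in $\partial N$. Direct the edges of $P$. When we turn around an edge in the positive sense, we enter a slot $p$ through one side $\lambda(p)$ of its face and leave through the other side $\rho(p)$. Which side is which depends only on the direction in which the face traverses the edge at $p$.

Call a complex \textbf{proper} if its links are nonempty and have neither loops nor isolated vertices. The handle decomposition shows the following.

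\begin{observation}\label{obs:sides}
Let $N$ be a thickening of a proper complex. Every component of $\partial N$ contains a side. The partition of the sides into components is generated by the pairs of sides that border a common region of an embedded link. If all links are connected, it is generated by the pairs $\rho(p),\lambda(q)$, where $q$ is the slot that follows $p$ around an edge.
\end{observation}

We may assume that the input is connected, is not a point, and is proper. To make it proper, triangulate it and attach a new triangle along every edge of degree $0$. The new complex collapses to the old one, and the two have the same thickenings.

\subsection{High Level Overview}

If the boundary of a thickening is disconnected, then each component gives a nonzero 2-cycle modulo 2. The algorithm collects such cycles in a vector space $Z$. It repeatedly asks for a thickening in which no nonzero cycle of $Z$ comes from boundary components. Each answer either has connected boundary or enlarges $Z$.

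To answer one such request, we reduce the degrees of the edges (Sections~\ref{ssec:ops} and~\ref{ssec:red}). Whenever a link falls apart, we split its vertex and record the lost connections as linear equations. At the end, the thickenings are described by independent binary choices and independent cyclic orders. The request then becomes a question about the rank of a matrix with $\dim Z$ columns (Sections~\ref{ssec:matrix} and~\ref{ssec:rank}).

\subsection{Preliminaries}

A \textbf{coloring} is a map $c$ from the sides to $\F$. It is determined by the two vectors
$$y_c(f)=c(f^+)\qquad\text{and}\qquad z_c(f)=c(f^+)+c(f^-).$$
It is a \textbf{boundary coloring} of $N$ if it is constant on every component of $\partial N$. In that case $z_c$ is the 2-cycle modulo 2 that represents the sum of the components of color $1$. If $P$ is connected, then a boundary coloring with $z_c=0$ is constant, by Observation~\ref{obs:sides}.

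Let $d(P)$ be the dimension of the space spanned by the cycles $z_c$, where $c$ ranges over the boundary colorings of all thickenings of $P$. We write $b_i$ for rational Betti numbers.

\begin{lemma}\label{lem:d}
We have $d(P)\le b_2(P)$. If $P$ is a spine of a closed orientable 3-manifold $M$ with $s$ prime summands $S^1\times S^2$, then $d(P)\le s$.
\end{lemma}
\begin{proof}
Let $G$ be the subgroup of the free abelian group $H_2(P;\mathbb Z)$ generated by the boundary components of all thickenings. Then $d(P)\le\operatorname{rank}G\le b_2(P)$.

Suppose that $P$ is a spine of $M$. We use standard facts on prime decompositions~\cite{Hem}. The group $\pi=\pi_1(P)$ is the free product of a free group of rank $s$ and the groups of the irreducible summands of $M$. Each of those summands is aspherical or has a finite group. Hence $b_2(\pi)=b_2(M)-s=b_2(P)-s$. By Hopf's theorem, the image of $\pi_2(P)$ in $H_2(P;\mathbb Z)$ has rank $s$. It suffices to show that this image contains $G$.

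Take any thickening $N$, cap off its boundary spheres, and consider a prime summand $N'$ with nonempty boundary. It is irreducible and aspherical, so $\pi_1(N')$ is a free factor of $\pi$ of cohomological dimension at most $2$. The freely indecomposable factors of $\pi$ are infinite cyclic, finite, or of cohomological dimension $3$. By Kurosh's theorem, $\pi_1(N')$ is free, and so $N'$ is a handlebody. In particular $\partial N'$ is connected, and it is homologous in $N$ to a union of spheres. Thus every component of $\partial N$ is homologous to a union of spheres.
\end{proof}

We work with the following more general instances.

\begin{definition}
An \textbf{instance} consists of a proper complex $P$, not necessarily connected, a space $Z$ of $\F$-valued vectors indexed by the faces, and a list of ties. A \textbf{tie} is a triple $(f,f',\Phi)$, where $f$ and $f'$ are faces and $\Phi$ is a set of faces.

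A \textbf{choice} consists of a thickening $N$ of $P$ and a subset $\Psi\subseteq\Phi$ for every tie. A coloring $c$ is \textbf{admissible} for the choice if it is a boundary coloring of $N$, $z_c\in Z$, and every tie satisfies
\begin{equation}\label{eq:tie}
y_c(f)+y_c(f')=\sum_{g\in\Psi}z_c(g).
\end{equation}
The choice is a \textbf{solution} if only the two constant colorings are admissible.
\end{definition}

For a connected complex without ties, a solution is a thickening in which no boundary coloring has $z_c\in Z\setminus\{0\}$. Two instances are \textbf{equivalent} if a solution of either one can be turned into a solution of the other in polynomial time.

\subsection{Elementary Operations}\label{ssec:ops}

\paragraph{\operation{Split}$(v)$.}
Let $L_1,\ldots,L_r$ be the components of $L(v)$, and let $\Phi$ be the set of faces with a corner at $v$. Choose a face $f_i$ with a corner in $L_i$ for every $i$. Replace $v$ by $r$ vertices with links $L_1,\ldots,L_r$, and add the ties $(f_1,f_i,\Phi)$ for $i=2,\ldots,r$.

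\begin{lemma}\label{lem:split}
\operation{Split} produces an equivalent instance.
\end{lemma}
\begin{proof}
Let $P'$ be the new complex. A \textbf{mark} is a pair $(i,\alpha)$, where $\alpha$ is a side of a face with a corner in $L_i$. The embeddings of $L(v)$ are obtained from embeddings of $L_1,\ldots,L_r$ in separate spheres by $r-1$ connected sums, taken in arbitrary regions and arranged in a tree. So a thickening of $P$ is given by a thickening $N'$ of $P'$ and $r-1$ pairs of marks whose indices form a spanning tree on $\{1,\ldots,r\}$. Its boundary colorings are those of $N'$ that agree on every pair.

Suppose that the old instance has a solution. For a mark $(i,\alpha)$, walk in the dual graph of $L_i$ from a region that borders $f_i^+$ to one that borders $\alpha$. This gives a set $\Psi\subseteq\Phi$ such that
$c(\alpha)=y_c(f_i)+\sum_{g\in\Psi}z_c(g)$
for every boundary coloring $c$ of $N'$. Thus a pair with indices $i,j$ imposes an equation of the form~\eqref{eq:tie} on $f_i,f_j$. Summing along the paths of the tree that start at $1$, we get an equivalent system of $r-1$ such equations on the pairs $f_1,f_i$. This is a solution of the new instance.

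Conversely, take a solution of the new instance. Let $K$ be the space of colorings that satisfy all its conditions except for the new ties. Then $\dim K\le r$. A coloring in $K$ that is constant on the marks satisfies the new ties, and hence is constant.

We choose the pairs of marks one by one. Each time we replace $K$ by the subspace of colorings that agree on the new pair. We maintain that the pairs form a forest on $\{1,\ldots,r\}$ with at least $\dim K$ components. Suppose that $\dim K>1$, and take a nonconstant $c\in K$. Partition the marks by their color, and also by the component of their index. Both partitions have at least two classes, so some two marks are separated by both. Pairing them lowers both $\dim K$ and the number of components by one. Once $\dim K=1$, we complete the forest to a tree arbitrarily and obtain a solution of the old instance.
\end{proof}

\paragraph{\operation{Contract}$(e)$.}
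Let $e$ be an edge with endpoints $u\ne v$ and ends $x\in L(u)$ and $\bar x\in L(v)$. Contract $e$ to a vertex. The new link $L$ consists of $L(u)-x$, $L(v)-\bar x$, and one edge between them for every slot of $e$. The complex remains proper and keeps its faces.

\begin{lemma}\label{lem:contract}
Suppose that
\begin{enumerate}[(a),nosep]
\item $L(u)-x$ and $L(v)-\bar x$ are both connected, or
\item $L(u)-x$ is a tree, or
\item neither $L(u)-x$ nor $L(v)-\bar x$ has an edge.
\end{enumerate}
Then $P$ and $P/e$ have the same thickenings, with the same partitions of the sides. In particular, \operation{Contract} produces an equivalent instance.
\end{lemma}
\begin{proof}
In a thickening of $P$, merge the balls of $u$ and $v$ with the 1-handle of $e$. This gives a thickening of $P/e$. To reverse this step we need, in a given embedding of $L$, a simple closed curve that separates $L(u)-x$ from $L(v)-\bar x$ and crosses each edge between them once.

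In case (a), these edges form a minimal cut, and we take the dual cycle. In case (b), we take the boundary of a neighborhood of the tree. Case (c) is the argument that~\cite{FT} attributes to Belyi. Here $L$ is bipartite, and we let $A$ be the vertex set of $L(u)-x$. Consecutive neighbors of a vertex outside $A$ lie on a common region. Moreover, every component of $L$ that borders a region has a vertex of $A$ on that region. So we can join the vertices of $A$ by a tree drawn inside the regions, even if $L$ is disconnected. The boundary of a neighborhood of this tree is the required curve.
\end{proof}

\paragraph{\operation{Enclose}$(C)$.}
Let $L(v)$ be connected, and let $C$ be a set of its vertices such that $C$ and its complement induce nonempty connected subgraphs. Move the edge ends in $C$ to a new vertex $v'$. Join $v$ and $v'$ by a new edge, and route through it every corner that has exactly one end in $C$. The two new links are obtained from $L(v)$ by contracting $C$ and by contracting its complement. This operation is the inverse of a contraction of type (a), so it produces an equivalent instance.

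\paragraph{\operation{Stretch}$(e,E)$.}
Let $E$ be a set of slots of $e$ with $2\le |E|\le\deg(e)-2$. Replace $e$ by two parallel edges. One receives the slots in $E$, and the other receives the remaining slots. Add a face $f_0$ bounded by these two edges. Extend every $z\in Z$ by $z(f_0)=\sum_{p\in E}z(p)$. Here and below, $z(p)$ denotes the value of $z$ on the face of the slot $p$.

\begin{lemma}\label{lem:stretch}
If $E$ is consecutive around $e$ in every thickening, then \operation{Stretch} produces an equivalent instance.
\end{lemma}
\begin{proof}
The operation splits both ends of $e$, in their links, into two adjacent vertices. Contracting the two new link edges turns a thickening of the new complex into one of the old complex. Every thickening of the old complex arises in this way, since $E$ is consecutive.

There are two places around $e$ where $E$ meets its complement, and a pair of sides is identified at each of them. In the new complex, one pair is identified through $f_0^+$ and the other through $f_0^-$. So every boundary coloring $c$ extends uniquely. The extension satisfies $z_c(f_0)=\sum_{p\in E}z_c(p)$, because $z_c$ is a cycle. Hence the admissible colorings correspond to each other.
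\end{proof}

\subsection{Degree Reduction}\label{ssec:red}

A loop $e$ at a vertex $v$ is \textbf{toroidal} if $\deg(e)\ge4$ and $L(v)$ is a union of internally disjoint paths between the two ends of $e$. An instance is \textbf{reduced} if all links are connected and planar, and every edge is toroidal or has degree at most $3$.

The next lemma is a standard consequence of the theory of PQ-trees; compare~\cite{BFR}. We include a proof.

\begin{lemma}\label{lem:pq}
Let $x$ be a vertex of maximum degree $\Delta\ge4$ in a connected loopless planar graph $L$, and suppose that $x$ is not a cut vertex. In polynomial time we can find one of the following.
\begin{enumerate}[(i),nosep]
\item A set of at least $2$ and at most $\Delta-2$ edges at $x$ that is consecutive around $x$ in every embedding of $L$.
\item A vertex $x'$ of degree $\Delta$ such that every component of $L-\{x,x'\}$ is joined by exactly one edge to $x$ and by exactly one edge to $x'$.
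\end{enumerate}
\end{lemma}
\begin{proof}
Replace $x$ by $\Delta$ leaves, one for each incident edge. The resulting graph $K$ is connected. Let $T$ be the smallest subtree of its block--cut tree that contains the $\Delta$ new pendant edges. Every edge of $T$ divides the new leaves into two sets. These sets lie in disjoint connected subgraphs of $K$, so they cannot alternate around $x$. If for some edge of $T$ both sets have at least two elements, we obtain (i). Otherwise $T$ is a subdivided star.

If the center of $T$ is a cut vertex $x'$, then the $\Delta$ leaves lie in different components of $K-x'$. Since $\deg(x')\le\Delta$, there are no further components, and each component is joined to $x'$ by one edge. This gives (ii).

If the center is a block, then $x$ is joined to $\Delta$ distinct vertices of this block by paths that share only $x$. In an embedding of $L$, these vertices lie on a facial cycle of the block. Thus $x$ is the hub of a subdivided wheel that uses all its edges, and its rotation is unique up to reversal. Any two consecutive edges give (i).
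\end{proof}

\paragraph{Subroutine.}
Apply \operation{Split} to every disconnected link, both initially and after each step below. If a link is ever nonplanar, report that there is no solution. While the instance is not reduced, choose a nontoroidal edge $e$ of maximum degree $\Delta\ge4$, and let $x$ and $\bar x$ be its ends. If one of them is not a cut vertex of its link, call that one $x$ and apply Lemma~\ref{lem:pq}. This is possible because the link of $x$ contains no end of a toroidal edge.
\begin{enumerate}[(1)]
\item If the lemma returns a set $E$, apply \operation{Stretch}$(e,E)$.
\item If it returns a vertex $x'$, enclose every component of the link minus $\{x,x'\}$. The link now consists of $\Delta$ paths from $x$ to $x'$. If $e$ is a loop at this point, then $\bar x=x'$ and $e$ is toroidal. Otherwise contract $e$, using Lemma~\ref{lem:contract}(b).
\item If both ends are cut vertices, enclose every component of the link of $x$ minus $x$. Then do the same for $\bar x$, which is still a cut vertex. Now $e$ is not a loop, and we contract it using Lemma~\ref{lem:contract}(c).
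\end{enumerate}

\begin{lemma}\label{lem:reduce}
In polynomial time, the Subroutine either correctly reports that there is no solution, or returns an equivalent reduced instance with the same value of $\dim Z$.
\end{lemma}
\begin{proof}
Equivalence follows from Lemmas~\ref{lem:split}--\ref{lem:stretch}. The link at a toroidal edge is never modified again.

Give weight $0$ to toroidal edges and to edges of degree at most $3$. Any other edge of degree $\delta$ has weight $2\delta-7$ if both its ends are cut vertices, and weight $\delta-3$ otherwise. Note that $\delta-3\le2\delta-7$. The total weight is initially at most $2n$. We show that every step decreases it.

A vertex of a link that is not a cut vertex keeps this property when another vertex is split into two adjacent ones, when an edge is subdivided, and when a connected set that avoids it is contracted. So only the edges named below can gain weight.

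In Step (1), neither of the two vertices that replace $x$ is a cut vertex. Hence the new edges have total weight at most $(|E|-2)+(\Delta-|E|-2)<\Delta-3$.

In Step (2), the new edges have degree $2$. If $e$ becomes toroidal, its weight drops to $0$. Otherwise the contraction produces a subdivision of the link of $\bar x$, with $x'$ in the place of $\bar x$. Before the step, $e$ and the edge with end $x'$ have weight $\Delta-3$ each. After it, $e$ is gone and the other edge has weight at most $2\Delta-7$.

In Step (3), every new edge has an end that is not a cut vertex, since deleting that end leaves the enclosed component. The degrees of the new edges form two partitions of $\Delta$, each with at least two parts. Each partition contributes weight at most $\Delta-4$. The total is less than the weight $2\Delta-7$ of $e$.

So there are at most $2n$ steps. The maximum degree never grows, and each step increases the size of the complex by $O(n)$. Every step takes polynomial time.
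\end{proof}

\subsection{Subcubic Links and Toroidal Edges}\label{ssec:matrix}

We now describe the thickenings of a reduced instance. Since its links are connected, they are determined by the cyclic orders around the edges.

\paragraph{Subcubic links.}
An edge of degree $3$ has two cyclic orders, which we encode by a bit. Both its ends lie in subcubic links. In a subcubic planar graph, two vertices joined by three edge-disjoint paths are the branch vertices of a theta graph, so the rotation at one determines the rotation at the other. There are no further constraints. Indeed, to reverse just one 3-edge-connected class, reflect the graph and then flip back the parts that hang from this class at cuts with at most two edges.

So planarity of the subcubic links is a system of equations, each of which prescribes the sum of two bits. If this system is inconsistent, there is no thickening. Otherwise we obtain one solution of the system and a partition of the edges of degree $3$ into \textbf{switches}. All other solutions arise by reversing an arbitrary set of switches.

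\paragraph{Toroidal edges.}
The paths in the link at a toroidal edge $e$ define a permutation $\pi$ of the slots of $e$. A cyclic order embeds this link in the sphere if and only if it is invariant under $\pi$. In that case $\pi$ acts as a rotation. Hence all its orbits have the same length, and they occur periodically around $e$. If the lengths differ, there is no thickening; compare the toroidal instances of~\cite{FT}.

If the lengths agree, then every cyclic order of the orbits occurs. Indeed, for representatives $p_1,\ldots,p_m$ of the orbits, take
$$p_1,\ldots,p_m,\ \pi p_1,\ldots,\pi p_m,\ \pi^2p_1,\ldots.$$
Follow the two sides of the path from $p$ to $\pi p$, whose inner vertices are ends of edges of degree $2$. We see that the identifications at those edges already join $\lambda(p)$ to $\lambda(\pi p)$ and $\rho(p)$ to $\rho(\pi p)$. So for the partition of the sides, we may keep one slot from each orbit and give the kept slots an arbitrary cyclic order. We discard the other slots of $e$.

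\begin{lemma}\label{lem:matrix}
Given a reduced instance with $\dim Z=k$, we can in polynomial time either conclude that it has no solution, or compute $D\times k$ matrices $M_0,M_1,\ldots$ over $\F$, and a column $\gamma_p\in\F^D$ and a row $\zeta_p\in\F^k$ for every slot $p$ of a toroidal edge, with the following property. The instance has a solution if and only if
\begin{equation}\label{eq:M}
M=M_0+\sum_{i\ge1}\xi_iM_i+\sum_{e\text{ toroidal}}\ \sum_{q<_e p}\gamma_p\zeta_q
\end{equation}
has rank $k$ for some bits $\xi_i$ and some linear orders $<_e$ on the slots of the toroidal edges. Such bits and orders yield a solution.
\end{lemma}
\begin{proof}
Represent the cyclic order around each edge $e$ by a linear order $<_e$. By Observation~\ref{obs:sides}, $c$ is a boundary coloring if and only if for every edge $e$ there is $w_e\in\F$ such that
\begin{equation}\label{eq:edge}
c(\lambda(p))+w_e=\sum_{q<_e p}z_c(q)\quad\text{for all slots $p$ of $e$,}
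\qquad\text{and}\qquad \sum_{p\text{ slot of }e}z_c(p)=0 .
\end{equation}
If $p$ belongs to the face $f$, then $c(\lambda(p))$ is $y_c(f)$ or $y_c(f)+z_c(f)$, independently of the choice.

Let $B$ be the graph whose nodes are the faces and the edges of $P$. It has an arc for every slot, joining its face to its edge, and an arc $ff'$ for every tie. The nodes carry the unknowns $y(f)$ and $w_e$. For each arc, \eqref{eq:tie} or~\eqref{eq:edge} says that the sum of the unknowns at its ends equals a linear form in $z$.

If $B$ is disconnected, then every choice has a nonconstant admissible coloring with $z=0$, so there is no solution. Suppose that $B$ is connected. Then the admissible colorings with $z=0$ are constant. A vector $z\in Z$ comes from an admissible coloring if and only if the forms sum to zero along every cycle of $B$, and the last equation in~\eqref{eq:edge} holds for every $e$. Fix a basis of $Z$ and a cycle basis of $B$, and write these conditions as the rows of a matrix $M$. The choice is a solution if and only if $M$ has rank $k$.

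The matrix $M$ depends linearly on the forms. Reversing a switch adds a fixed matrix to $M$. So does putting a face into the set $\Psi$ of a tie. These independent decisions are the bits $\xi_i$. The order at a toroidal edge contributes $\sum_{q<_ep}\gamma_p\zeta_q$, where $\gamma_p$ indicates the basis cycles that use the arc $p$, and $\zeta_q$ is the form $z\mapsto z(q)$.
\end{proof}

\subsection{Finding a Matrix of Full Rank}\label{ssec:rank}

We first make the matrices square, as in~\cite{GR}. Let $\tau$ be an indeterminate, and let $R$ be the $k\times D$ matrix with entries $R_{ij}=\tau^{ij}$.

\begin{lemma}\label{lem:square}
A $D\times k$ matrix $M$ over $\F$ has rank $k$ if and only if $\det(RM)\neq0$.
\end{lemma}
\begin{proof}
By the Cauchy--Binet formula, $\det(RM)$ is the sum of the minors $\det R_J$ over the sets $J=\{j_1<\cdots<j_k\}$ that index independent rows of $M$. The degree of $\det R_J$ is $\sum_i ij_i$. If such sets exist, the one chosen greedily from the last row upward dominates all others in every coordinate. So its leading term does not cancel.
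\end{proof}

Let $\mathcal A$ be a family of $\ell\times\ell$ matrices over $\F[\tau]$. A subfamily $\mathcal A'$ \textbf{represents} $\mathcal A$ if the following holds for every matrix $X$: whenever $\det(A+X)\ne0$ for some $A\in\mathcal A$, this is also true for some $A\in\mathcal A'$. The next lemma is an application of the method of~\cite{BCKN}.

\begin{lemma}\label{lem:rep}
Suppose that the arcs of an acyclic digraph are labeled by $\ell\times\ell$ matrices over $\F[\tau]$ with entries of degree at most $Q$. Let $\mathcal A$ consist of the sums of the labels along the paths between two given nodes. We can compute a subfamily that represents $\mathcal A$, with a path for each member, in time polynomial in $2^\ell$, $Q$, and the size of the digraph.
\end{lemma}
\begin{proof}
In characteristic $2$ we have $\det(A+X)=\sum_{|I|=|J|}\det A_{I,J}\det X_{\bar I,\bar J}$. For fixed $X$, this is an $\F$-linear function of the vector of all coefficients of all minors of $A$. That vector has at most $4^\ell(\ell Q+1)$ entries. So every family is represented by a subfamily of at most this size, which we find by Gaussian elimination. Representation is transitive, and it is preserved by taking unions and by adding a fixed matrix. Process the nodes in topological order, and shrink the family at every node.
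\end{proof}

A toroidal edge has too many orders for a direct use of Lemma~\ref{lem:rep}. We show that it suffices to move a few slots.

\begin{lemma}\label{lem:orders}
Let $\gamma_1,\ldots,\gamma_m\in\F[\tau]^k$ be columns with entries of degree at most $Q$, and let $\zeta_1,\ldots,\zeta_m\in\F^k$ be rows. For a linear order $\prec$ on $\{1,\ldots,m\}$, put $A(\prec)=\sum_{q\prec p}\gamma_p\zeta_q$. A subfamily that represents all matrices $A(\prec)$ can be computed, together with the corresponding orders, in time polynomial in $2^k$, $m$, and $Q$.
\end{lemma}
\begin{proof}
Suppose that $\det(A(\prec)+X)\ne0$. For $S\subseteq\{1,\ldots,m\}$, let $\prec_S$ list first the elements of $S$ in the order $\prec$, and then the others in the natural order $<$. The relative position of $p$ and $q$ in $\prec_S$ depends only on $S\cap\{p,q\}$. So $h(S)=\det(A(\prec_S)+X)$ is a multilinear polynomial of degree at most $2k$ in the indicator vector of $S$. It is nonzero at the full set. If $S$ is an inclusion-minimal monomial of $h$, then $h(S)\ne0$ and $|S|\le2k$. Thus it suffices to represent the orders in which $j\le2k$ elements have been moved to the front.

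Fix $j$, and let $p_1<\cdots<p_j$ be the moved elements. Inverting a pair $p,q$ adds $\gamma_p\zeta_q+\gamma_q\zeta_p$ to the matrix. Put $U_p=\sum_{q<p}(\gamma_p\zeta_q+\gamma_q\zeta_p)$. The sum $\sum_aU_{p_a}$ accounts for all inverted pairs, and also for those pairs of moved elements that are not inverted. Hence the matrix of the order is
$$A(<)+\sum_{a=1}^jU_{p_a}+\Gamma YW.$$
Here $\Gamma$ has the columns $\gamma_{p_a}$, and $W$ has the rows $\zeta_{p_a}$. The $j\times j$ matrix $Y$ has $Y_{ab}=1$ exactly when $a\ne b$ and the pair $p_a,p_b$ is not inverted. By taking a Schur complement, we see that the determinant of this matrix plus $X$ equals
$$\det\begin{pmatrix}A(<)+\sum_aU_{p_a}+X&\Gamma&0\\0&I&Y\\W&0&I\end{pmatrix}.$$

For $X=0$, these block matrices are the path sums of a digraph with two consecutive parts, preceded by one arc that carries the constant terms. The first part has nodes $(p,a)$, meaning that $a$ of the first $p$ elements have been selected. Selecting $p$ as the $a$th element adds $U_p$ to the top left block, puts $\gamma_p$ into column $a$ of $\Gamma$, and puts $\zeta_p$ into row $a$ of $W$. The nodes of the second part are the subsets $T\subseteq\{1,\ldots,j\}$. The arc from $T$ to $T\cup\{a\}$ places $p_a$ next in the order, and sets $Y_{ab}=Y_{ba}=1$ for all $b\in T$ with $b<a$.

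Apply Lemma~\ref{lem:rep} with $\ell=k+2j\le5k$, and collect the resulting orders over all $j$.
\end{proof}

\subsection{Main Algorithm}

\begin{lemma}\label{lem:solve}
Given a connected proper complex of size $n$ and a space $Z$ of dimension $k$, we can find a solution of the instance without ties, or decide that none exists, in $2^{O(k)}n^{O(1)}$ time.
\end{lemma}
\begin{proof}
Apply Lemmas~\ref{lem:reduce} and~\ref{lem:matrix}, and multiply~\eqref{eq:M} by $R$ on the left. Form a chain of bundles of parallel arcs. It has one arc labeled $RM_0$, a pair of arcs labeled $0$ and $RM_i$ for every bit $\xi_i$, and a bundle for every toroidal edge, labeled by the family from Lemma~\ref{lem:orders}. By Lemma~\ref{lem:square}, a solution exists if and only if some path sum has nonzero determinant. Lemma~\ref{lem:rep} finds such a path if there is one. Undoing the operations turns it into a solution of the original instance.
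\end{proof}

\paragraph{Algorithm.}
Start with $Z=\{0\}$, and repeat the following.
\begin{enumerate}[(I),nosep]
\item Apply Lemma~\ref{lem:solve} to $P$ and $Z$. If there is no solution, return \texttt{False}.
\item If the thickening found has connected boundary, return it.
\item Otherwise let $c$ be the indicator of one boundary component, and replace $Z$ by the span of $Z$ and $z_c$.
\end{enumerate}

\begin{theorem}\label{thm:alg}
Given a connected 2-complex $P$ of size $n$, we can find a thickening with connected boundary, or decide that none exists, in $2^{O(b_2(P))}n^{O(1)}$ time. In particular, \textsc{closed spine} can be solved in $2^{O(b_1(P))}n^{O(1)}$ time. If $P$ is a spine of a closed orientable 3-manifold with $s$ summands $S^1\times S^2$, the running time is $2^{O(s)}n^{O(1)}$.
\end{theorem}
\begin{proof}
A thickening with connected boundary is a solution for every $Z$, so the output is correct. In Step (III), $c$ is a nonconstant boundary coloring of a solution, and hence $z_c\notin Z$. So $\dim Z$ grows in every round, and it never exceeds $d(P)$. The total time is $2^{O(d(P))}n^{O(1)}$, and Lemma~\ref{lem:d} gives both bounds. For \textsc{closed spine}, we first check that $\chi(P)=1$, which means that $b_1(P)=b_2(P)$.
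\end{proof}

\section{Hardness}\label{sec:hard}

A polyhedron is \textbf{simple} if the link of every point is homeomorphic to a circle, a theta graph, or $K_4$. We use Bing's house, a contractible simple polyhedron in $\mathbb R^3$~\cite{Mat}. Since it is contractible, each of its thickenings has connected boundary.

\paragraph{Blocks and lists.}
Suppose that we are given Boolean variables and a collection of \textbf{lists} of literals. For every variable, take a copy of Bing's house, its \textbf{block}. Fix a directed segment $T$ of a triple line of the block, with sheets $A_1,A_2,A_3$. A thickening assigns a truth value to the variable, according to the cyclic order of these sheets around $T$.

For every occurrence of the variable in a list, choose a small disc that consists of a half-disc in $A_1$ and a half-disc in $A_2$ with a common diameter on $T$. The discs are pairwise disjoint. Orient their boundary circles so that they run through $A_1$ in the direction of $T$.

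For a list $\Lambda$ of $q$ literals, take an oriented sphere $\Sigma_\Lambda$ with $q$ holes. Glue its boundary components to the circles of these $q$ occurrences. The gluing preserves orientation for a positive literal and reverses it for a negative one.

The result is a simple polyhedron $P$. It has a triangulation of size linear in the number of variables plus the total length of the lists. Moreover,
\begin{equation}\label{eq:chi}
\chi(P)=\#\text{variables}+\sum_\Lambda(2-|\Lambda|).
\end{equation}

For a truth assignment $\sigma$, define a graph $G_\sigma$. Its nodes are the variables, and two nodes $\Lambda^{\rm true}$ and $\Lambda^{\rm false}$ for every list $\Lambda$. Each literal in $\Lambda$ joins its variable to $\Lambda^{t}$, where $t$ is the truth value of the literal.

\begin{lemma}\label{lem:gadget}
Every assignment $\sigma$ comes from a thickening $N$ of $P$. For every such $N$, the boundary $\partial N$ is connected if and only if $G_\sigma$ is connected.
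\end{lemma}
\begin{proof}
A thickening of $P$ contains a thickening of every block. Where a circle crosses $T$, the link is $K_4$. This forces $\Sigma_\Lambda$ to leave the circle into the wedge between $A_1$ and $A_2$ that does not contain $A_3$. So $N$ is obtained from thickened blocks by attaching the products $\Sigma_\Lambda\times[-1,1]$ along annuli in these wedges. Conversely, we can choose a thickening of each block or its mirror image, and attach the products so that the orientations agree. Thus every assignment occurs.

The annuli cut the boundary of a thickened block into one disc for each occurrence and one connected main piece. At each annulus, one side of $\Sigma_\Lambda$ is joined to the disc and the other to the main piece. The two sides exchange roles if we reverse the cyclic order around $T$, and also if we reverse the gluing. So the two sides of $\Sigma_\Lambda$ can be named $\Lambda^{\rm true}$ and $\Lambda^{\rm false}$ in such a way that the main piece is joined to the side given by the value of the literal. The discs have no effect on connectivity.
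\end{proof}

\begin{theorem}\label{thm:hard}
\textsc{Closed spine} is NP-complete, even for triangulated simple polyhedra with free fundamental group. Under ETH, it cannot be solved in $2^{o(n)}$ time.
\end{theorem}
\begin{proof}
The embeddings of the links are a certificate, so the problem is in NP. We reduce from \textsc{Not-All-Equal 3SAT}~\cite{Sch}. Given a formula with variables $v_1,\ldots,v_r$ and $m$ clauses, we take the following lists.
\begin{itemize}[nosep]
\item For $1\le i<r$, the list $(v_i,\neg v_i,v_{i+1})$.
\item For each clause $(\ell_1,\ell_2,\ell_3)$, three new variables $a_1,a_2,a_3$, and the lists $(a_i,\neg\ell_i)$ and $(a_i,a_{i+1},\neg\ell_{i+1})$ for $i=1,2,3$. Indices are taken modulo $3$.
\end{itemize}
The polyhedron $P$ is connected, and~\eqref{eq:chi} gives $\chi(P)=(r+3m)-(r-1)-3m=1$. It is a union of contractible blocks and 2-spheres that meet in discs, so its fundamental group is free.

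For every $\sigma$, the lists of the first kind place $v_1,\ldots,v_r$ and their own nodes in one component of $G_\sigma$. Call it the ground. If $a_i\ne\ell_i$, then one node of the list $(a_i,\neg\ell_i)$ is isolated. So suppose that $a_i=\ell_i$ for all clauses and all $i$. Then no list has an isolated node, and the lists of length two do not join any two variables.

The list $(a_i,a_{i+1},\neg\ell_{i+1})$ joins $a_i$ to $a_{i+1}$ if $\ell_i=\ell_{i+1}$, and it joins $a_i$ to the ground otherwise. It joins no other pair of variables. Hence $a_1,a_2,a_3$ all reach the ground if and only if $\ell_1,\ell_2,\ell_3$ are not all equal. By Lemma~\ref{lem:gadget}, $P$ is a closed spine if and only if the formula has a not-all-equal assignment.

The size of $P$ is $O(r+m)$. By the sparsification lemma~\cite{IPZ} and the standard linear reduction from 3SAT, ETH excludes a $2^{o(r+m)}$-time algorithm for \textsc{Not-All-Equal 3SAT}.
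\end{proof}

Since $s\le b_1(P)\le n$, the exponents in Theorem~\ref{thm:alg} are optimal under ETH, up to constant factors.

\section{Heegaard Presentations}\label{sec:heegaard}

Let $\mathcal R$ be a tuple of $g$ cyclic words in $g$ generators, and let $P(\mathcal R)$ be its presentation complex. An empty word contributes a 2-sphere attached at the vertex. A thickening of $P(\mathcal R)$ is a handlebody with 2-handles attached along disjoint curves. These curves spell the words letter by letter as they cross a system of meridian discs. The boundary is a sphere if and only if the complement of the curves is connected. So if $P(\mathcal R)$ is a closed spine, then $\mathcal R$ is a Heegaard presentation. The converse needs an assumption, because the definition allows cancellations and changes of basis.

\paragraph{Whitehead moves.}
The link of the vertex of $P(\mathcal R)$, without the circles that come from empty words, is the \textbf{Whitehead graph} $L$. Its vertices are the letters. A \textbf{Whitehead move} $(A,a)$ is the automorphism associated with a set $A$ of letters such that $a\in A$ and $a^{-1}\notin A$. On cyclically reduced words it changes the total length by $\operatorname{cap}(A)-\deg(a)$, where $\operatorname{cap}(A)$ is the number of edges of $L$ that leave $A$.

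A tuple is \textbf{minimal} if no automorphism shortens it. Whitehead's theorem~\cite{Whi,LS} has two parts. A cyclically reduced tuple that is not minimal can be shortened by a move. Any two minimal tuples in the same orbit are related by length-preserving moves and by permutations and inversions of the generators. A shortening move can be found by minimum cut computations, so a minimal tuple in a given orbit can be computed in polynomial time~\cite{RVW}.

Call a graph \textbf{nonseparable} if it is connected and has no loop and no cut vertex. Contracting an edge between two vertices with nonseparable links is of type (a) in Lemma~\ref{lem:contract}, and the new link is again nonseparable. The following lemma is essentially due to Zieschang~\cite{Zie}. We give a proof because we need to preserve the connectivity of the complement of the curves.

\begin{lemma}\label{lem:zie}
Suppose that $\mathcal R$ is minimal, or that it has no empty word and its Whitehead graph is nonseparable. Then $\mathcal R$ is a Heegaard presentation if and only if $P(\mathcal R)$ is a closed spine.
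\end{lemma}
\begin{proof}
Only one direction remains. Take curves that show that $\mathcal R$ is a Heegaard presentation, and a complete meridian system that meets them in as few points as possible. The curves spell a tuple $\mathcal R'$, and $P(\mathcal R')$ is a closed spine. Cutting along the meridians draws the Whitehead graph of $\mathcal R'$ on a sphere.

No simple closed curve on this sphere separates a letter $a$ from $a^{-1}$ with fewer than $\deg(a)$ crossings, since such a curve could replace the meridian of $a$. A loop at $a$ would give such a curve: go around $a$ and the side of the loop that does not contain $a^{-1}$. By planar duality, so would a set $A$ with $a\in A$, $a^{-1}\notin A$, and $\operatorname{cap}(A)<\deg(a)$. Hence $\mathcal R'$ is cyclically reduced and minimal. It lies in the orbit of $\mathcal R$, so it remains to connect the two tuples by moves that preserve being a closed spine.

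Suppose that $L$ is nonseparable and $A$ is a minimum cut between $a$ and $a^{-1}$. Then $A$ and its complement are connected. The move $(A,a)$ amounts to \operation{Enclose}$(A)$ followed by the contraction of the edge $a$. The two intermediate links are nonseparable. By Lemma~\ref{lem:contract}, the move preserves the thickenings, and the new Whitehead graph is nonseparable. A shortening move can always be chosen to be a minimum cut. So we may assume that $\mathcal R$ is minimal.

For a minimal tuple, every component of $L$ that has an edge is closed under inversion and nonseparable, since otherwise there is a shortening move. Consider a length-preserving move $(A,a)$. If $\deg(a)=0$, it does not change the cyclic words. Otherwise let $L_0$ be the component of $a$. Then $A\cap L_0$ is a minimum cut between $a$ and $a^{-1}$, and every other component lies inside or outside $A$. So the move changes only the subcomplex $P_0$ that belongs to $L_0$. By the previous paragraph, it preserves the thickenings of $P_0$.

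As in the proof of Lemma~\ref{lem:split}, the rest of the complex is attached to a thickening of $P_0$ by 1-handles. Their feet can lie in any boundary components, because $P_0$ has only one vertex. Hence the move preserves being a closed spine, and Whitehead's theorem completes the proof.
\end{proof}

\begin{theorem}\label{thm:heegaard}
\textsc{Heegaard presentation} is NP-complete, and under ETH it cannot be solved in $2^{o(n)}$ time, where $n$ is the size of the presentation. It can be solved in $2^{O(k)}n^{O(1)}$ time, where $k$ is the first Betti number of the presented group. On a Heegaard presentation of a manifold with $s$ summands $S^1\times S^2$, the running time is $2^{O(s)}n^{O(1)}$.
\end{theorem}
\begin{proof}
Compute a minimal tuple in the orbit of the relators. By Lemma~\ref{lem:zie}, it suffices to test whether its complex is a closed spine. This gives membership in NP, and Theorem~\ref{thm:alg} gives the running times. Both $k$ and $s$ depend only on the group.

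For hardness, take the triangulated simple polyhedron $P$ from the proof of Theorem~\ref{thm:hard}. All its links are nonseparable. Contract the edges of a spanning tree one at a time. By Lemma~\ref{lem:contract}(a), we obtain a complex with one vertex, a nonseparable link, and the same thickenings as $P$. Since $\chi(P)=1$, it is the complex of a presentation with equally many generators and relators. No relator is empty, and the size is linear in that of $P$. By Lemma~\ref{lem:zie}, this is a Heegaard presentation if and only if $P$ is a closed spine.
\end{proof}

\end{document}
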